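\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mat}{\operatorname{Mat}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\title{Linear determinantal representations of powers of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a complex form of degree $d$ in $n$ variables, and let $r(f)$ be the least $r$ such that $f^r$ is the determinant of a matrix of linear forms. We show that $r(f)\leq (648n)^n$ for every cubic. Since $r(f)$ is at least exponential in $n$ when $f$ is smooth, this determines $\log r(f)$ for all smooth cubics up to a factor of order $\log n$. For fixed $d\geq 4$ we lower the upper bound on $\log r(f)$ from $O(n^{d-1})$ to $O(n^{\lceil d/3\rceil}\log n)$. One ingredient is a version of the Backelin--Herzog construction for forms whose coefficients are non-commuting matrices.
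\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\CC[x_1,\dots,x_n]$ be a nonzero form of degree $d\geq 2$, with $n\geq 2$. A \emph{determinantal representation of multiplicity $r$} of $f$ is a $dr\times dr$ matrix of linear forms with determinant $f^r$. For irreducible $f$, such a matrix exhibits the hypersurface $X=V(f)\subset\PP^{n-1}$, as a set, as a linear section of the variety of singular matrices. Plane curves and smooth cubic surfaces have representations of multiplicity one, but a smooth hypersurface of dimension at least three has none (see \cite{Dickson,Be00}). On the other hand, Backelin and Herzog proved that every form has a representation of some multiplicity \cite{BH,HUB}. We write $r(f)$ for the least multiplicity that occurs, and we call $f$ smooth if $X$ is smooth.

\begin{question}\label{ques:growth}
For smooth forms $f$ of a fixed degree $d$, how fast does $r(f)$ grow with the number of variables?
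\end{question}

For quadrics, Clifford algebras show that the answer is $2^{n/2}$ up to a bounded factor. In higher degree the question has mostly been approached through Ulrich bundles. An Ulrich bundle of rank $r$ on $X$ is the cokernel of a representation of multiplicity $r$ \cite{ESW,Be18}, and the least such rank is the \emph{Ulrich complexity} of Bl\"aser, Eisenbud and Schreyer \cite{BES}. For cubics in few variables there are bundles of small rank, such as rank $6$ on smooth fourfolds \cite{FK} and rank $9$ on general sevenfolds \cite{Manivel}. A conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} predicts that the rank is at least exponential in $n$. A linear lower bound is proved in \cite{LRT}, and exponential divisibility conditions appear in the recent preprints \cite{Kobs,CIbound}.

To our knowledge, the best upper bound in the literature for large $n$ is still the one given by the construction of Backelin and Herzog (see \cite{BES}). It is exponential in the number of terms needed to write $f$ as a sum of products of linear forms. For a general form this number has order $n^{d-1}$, so one obtains $\log r(f)=O(n^{d-1})$. Already for cubics, this leaves the growth of $\log r(f)$ anywhere between $n$ and $n^2$.

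Our first result shows that for cubics the correct exponent is $1$.

\begin{theorem}\label{thm:cubic}
Every nonzero cubic form $f$ in $n$ variables satisfies $r(f)\leq (648n)^n$. If $f$ is smooth, then
$$3^{(n-7)/4}\leq r(f)\leq (648n)^n,$$
and so $\log r(f)=n^{1+o(1)}$.
\end{theorem}

The new part is the upper bound, which comes from a recursion. The square of a cubic $\sum u_iq_i$, with $u_i$ linear and $q_i$ quadratic, is a cubic expression in the quadrics $q_i$ and $u_iu_j$. A smaller instance of the problem therefore represents a power of $\sum u_iq_i$ by a matrix of quadrics. We then pass from quadrics to linear forms, at a cost that is only exponential in $n$.

Our second result divides the exponent in the known bound by roughly three in every degree.

\begin{theorem}\label{thm:higher}
Let $f$ be a nonzero form of degree $d\geq 3$ in $n$ variables. Set $k=\lceil d/3\rceil$ and $N=\binom{n+k-1}{k}$. Then
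$$r(f)\leq (200\,dN)^{3N}.$$
In particular, $\log r(f)=O(n^{\lceil d/3\rceil}\log n)$ for fixed $d$.
\end{theorem}

Thus Question \ref{ques:growth} is answered for cubics up to a factor $\log n$ in the exponent, while for $d\geq 4$ we narrow the gap without closing it. We stress that these theorems bound $r(f)$ and not the Ulrich complexity. The cokernel of one of our matrices is an Ulrich sheaf on a thickening of $X$, and it need not be annihilated by $f$. See Question \ref{ques:final}.

\textbf{Outline of the paper:} Section \ref{sec-roots} introduces weak roots and shows how to replace a matrix of forms by a matrix of linear forms. Section \ref{sec-cubics} contains the recursion for cubics, a lower bound valid in every degree, and the proof of Theorem \ref{thm:cubic}. Section \ref{sec-higher} deduces Theorem \ref{thm:higher} from the cubic case.

\section{Roots of matrices of forms}\label{sec-roots}

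The construction of Backelin and Herzog, like the earlier one of Childs \cite{Childs}, produces a matrix of linear forms whose $d$-th power is $f$ times the identity. We ask for this equation only up to a nilpotent error. The main result of this section, Theorem \ref{thm:linearize}, shows that the construction then applies to forms with matrix coefficients.

\subsection{Background}
Let $g$ be a form of degree $de$ in a polynomial ring over $\CC$. A \emph{weak $d$-th root} of $g$ of \emph{size} $m\geq 1$ is an $m\times m$ matrix $A$ of forms of degree $e$ such that $A^d-gI$ is nilpotent. Equivalently, every eigenvalue $\lambda$ of $A$, in an algebraic closure of the field of rational functions, satisfies $\lambda^d=g$. Weak roots are preserved by substitution: if we replace the variables by forms of a common degree, then $A$ becomes a weak $d$-th root of the resulting form.

The first lemma lets us move between weak roots and determinants.

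\begin{lemma}\label{lem:dictionary}
\begin{enumerate}
\item If $A$ is a weak $d$-th root of $g$ whose size $m$ is divisible by $d$, then $\det A=c\,g^{m/d}$ for some $c\in\CC^*$. In particular, if $g$ is nonzero of degree $d$, then $r(g)\leq m/d$.
\item Let $g$ be a form of degree $d$ and let $z$ be a new variable. If there is an $m\times m$ matrix $B$ of linear forms with $\det B=c\,(z^d-g)^r$, where $c\in\CC^*$ and $r\geq 1$, then $g$ has a weak $d$-th root of size $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), all eigenvalues of $A^d$ are equal to $g$, so $(\det A)^d=(g^{m/d})^d$. Hence $\det A$ and $g^{m/d}$ differ by a root of unity, which can be removed by rescaling a row.

For (2), write $B=zB_0+B_1$, where $B_0$ is constant and $B_1$ does not involve $z$. Comparing degrees gives $m=dr$, and comparing coefficients of $z^m$ gives $\det B_0=c$. The matrix $A=-B_0^{-1}B_1$ has characteristic polynomial $(z^d-g)^r$, so $(A^d-gI)^r=0$ by the Cayley--Hamilton theorem.
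\end{proof}

We will use the following standard identity. Let $\zeta$ be a primitive $k$-th root of unity, and suppose that $X_1,\dots,X_M$ are elements of a $\CC$-algebra with $X_jX_i=\zeta X_iX_j$ for $i<j$. Then
\begin{equation}\label{eq:qbinomial}
(X_1+\dots+X_M)^k=X_1^k+\dots+X_M^k.
\end{equation}
For $M=2$ this is the vanishing of the Gaussian binomial coefficients at $\zeta$, and the general case follows by induction. As in \cite{Childs,BH}, it allows roots to be added.

\begin{lemma}\label{lem:sum}
Let $g_1$ and $g_2$ be forms of degree $d$ with weak $d$-th roots of sizes $m_1$ and $m_2$. Then $g_1+g_2$ has a weak $d$-th root of size $dm_1m_2$.
\end{lemma}

\begin{proof}
Let $A_1$ and $A_2$ be the given roots, and let $\zeta$ be a primitive $d$-th root of unity. Let $P$ be the $d\times d$ cyclic shift matrix and $Q=\operatorname{diag}(1,\zeta,\dots,\zeta^{d-1})$, so that $P^d=Q^d=I$ and $QP=\zeta PQ$. Set
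$$A=A_1\otimes I\otimes P+I\otimes A_2\otimes Q.$$
By \eqref{eq:qbinomial},
$$A^d-(g_1+g_2)I=(A_1^d-g_1I)\otimes I\otimes I+I\otimes(A_2^d-g_2I)\otimes I.$$
This is a sum of two commuting nilpotent matrices, so it is nilpotent.
\end{proof}

\subsection{Non-commuting coefficients}
For $m=1$, the next statement is the theorem of Backelin and Herzog. The matrix $A$ is given by the classical formula. What is new is the computation of its characteristic polynomial when the $Z_j$ do not commute.

\begin{theorem}\label{thm:linearize}
Let $k\geq 2$ and $M\geq 1$, and let
$$Z=p_1Z_1+\dots+p_MZ_M,$$
where each $p_j$ is a nonzero product of $k-1$ linear forms and each $Z_j$ is an $m\times m$ matrix of linear forms. Then there is a matrix $A$ of linear forms, of size $k^Mm$, such that
$$\det(\lambda I-A)=\det(\lambda^kI-Z)^{k^{M-1}}.$$
\end{theorem}

\begin{proof}
We work over the field $K$ of rational functions in the variables. Write $p_j=\ell_{j,1}\cdots\ell_{j,k-1}$ and fix a primitive $k$-th root of unity $\zeta$. Let $W$ be the vector space over $K$ with basis $e_0,\dots,e_{k-1}$, and define operators $Q$, $N_j$ and $E$ on $W$ by
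$$Qe_a=\zeta^ae_a,\qquad
N_je_a=\begin{cases}\ell_{j,a+1}e_{a+1}&a<k-1,\\0&a=k-1,\end{cases}\qquad
Ee_a=\begin{cases}0&a<k-1,\\e_0&a=k-1.\end{cases}$$
Then $QN_j=\zeta N_jQ$ and $QE=\zeta EQ$. On $V=W^{\otimes M}$, set
$$D_j=Q^{\otimes(j-1)}\otimes N_j\otimes I^{\otimes(M-j)},\qquad H_j=Q^{\otimes(j-1)}\otimes E\otimes I^{\otimes(M-j)},$$
and let $D=D_1+\dots+D_M$. The entries of $D$ are linear forms and those of the $H_j$ are constants. Hence the operator
$$A=D\otimes I+\sum_{j=1}^M H_j\otimes Z_j$$
on $V\otimes K^m$ is a matrix of linear forms of size $k^Mm$.

Let $c_1,\dots,c_M$ be commuting indeterminates. The operators $X_j=D_j+c_jH_j$ satisfy $X_jX_i=\zeta X_iX_j$ for $i<j$, and $X_j^k=c_jp_jI$. By \eqref{eq:qbinomial},
$$\Big(D+\sum_j c_jH_j\Big)^k=\Big(\sum_j c_jp_j\Big)I.$$
The constant term and the coefficient of $c_j$ give
\begin{equation}\label{eq:homotopy}
D^k=0,\qquad \sum_{a+b=k-1}D^aH_jD^b=p_jI.
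\end{equation}

Grade $V$ by giving $e_{a_1}\otimes\dots\otimes e_{a_M}$ degree $a_1+\dots+a_M$. Then $D$ has degree $1$ and each $H_j$ has degree $1-k$. If $Dv=0$, then \eqref{eq:homotopy} gives $p_1v=D^{k-1}H_1v$. So $\ker D\subset D^{k-1}V$, and every Jordan block of $D$ has size exactly $k$. Choose a graded complement $U=\bigoplus_i U_i$ to $DV$ in $V$. Then $\dim U=k^{M-1}$ and
$$V=U\oplus DU\oplus\dots\oplus D^{k-1}U,$$
with each $D^a$, $0\leq a\leq k-1$, injective on $U$.

Define an increasing filtration of $V$ by
$$F_i=\bigoplus_{i'\leq i}\;\bigoplus_{a=0}^{k-1}D^aU_{i'}.$$
The subspace $F_i$ is preserved by $D$, and it contains every homogeneous vector of degree at most $i$. Let $u\in U_i$. The vector $H_jD^bu$ has degree $i+b+1-k$. It therefore lies in $F_i$ if $b=k-1$, and in $F_{i-1}$ if $b<k-1$. In particular, each $H_j$ preserves the filtration. When we apply the second identity in \eqref{eq:homotopy} to $u$, all terms with $b<k-1$ lie in $F_{i-1}$, and we find
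$$H_jD^{k-1}u\equiv p_ju\pmod{F_{i-1}}.$$

It follows that $A$ preserves the filtration $F_i\otimes K^m$. On $(F_i/F_{i-1})\otimes K^m$ it acts by
$$D^au\otimes w\mapsto D^{a+1}u\otimes w\quad(a<k-1),\qquad D^{k-1}u\otimes w\mapsto u\otimes Zw,$$
for $u\in U_i$ and $w\in K^m$. After choosing a basis of each $U_i$, we see that $A$ is block triangular with $k^{M-1}$ diagonal blocks, each equal to the $km\times km$ block companion matrix
$$\begin{pmatrix}0&&&Z\\I&0&&\\&\ddots&\ddots&\\&&I&0\end{pmatrix}.$$
This matrix has characteristic polynomial $\det(\lambda^kI-Z)$, which proves the theorem.
\end{proof}

\begin{remark}
If the $Z_j$ commute with each other, then $A^k=I\otimes Z$. In general this equation holds only on the associated graded space, which is why we work with weak roots. The point of the theorem is that the size is multiplied by a factor $k^M$ that does not depend on $m$.
\end{remark}

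\section{Cubic hypersurfaces}\label{sec-cubics}

This section has two parts. We first prove the upper bound in Theorem \ref{thm:cubic} for a family of singular cubics that have all cubics as linear sections. We then prove a lower bound for smooth forms of any degree.

\subsection{The upper bound}
For $s\geq 1$, consider the cubic form
$$C_s=\sum_{1\leq i\leq j\leq s}y_{ij}u_iu_j$$
in the variables $u_i$ and $y_{ij}$. Let $w(s)$ be the least multiple of $3$ that occurs as the size of a weak cube root of $C_s$. Theorem \ref{thm:linearize} with $k=3$ and $m=1$ gives $w(s)\leq 3^{s(s+1)/2}$. In particular, $w(1)\leq 3$ and $w(2)\leq 27$.

\begin{proposition}\label{prop:recursion}
For all $a,b\geq 2$,
$$w(a+b-1)\leq 3\cdot 2^{a+b}\,w(a)\,w(b).$$
\end{proposition}

\begin{proof}
Set $s=a+b-1$. For $1\leq i\leq a-1$, let $q_i=\sum_{j=i}^s y_{ij}u_j$. Then
$$C_s=G+C',\qquad\text{where}\quad G=\sum_{i=1}^{a-1}u_iq_i\quad\text{and}\quad C'=\sum_{a\leq i\leq j\leq s}y_{ij}u_iu_j.$$
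The form $C'$ is a copy of $C_b$, so it has a weak cube root of size $w(b)$. By Lemma \ref{lem:sum}, it is enough to find a weak cube root of $G$ of size $2^{s+1}w(a)$.

Introduce a new variable $u_0$, and set $q_0=-u_0^2$ and
$$g=G-u_0^3=\sum_{i=0}^{a-1}u_iq_i.$$
Squaring gives
$$g^2=\sum_{0\leq i\leq j\leq a-1}(\epsilon_{ij}u_iu_j)\,q_iq_j,$$
where $\epsilon_{ii}=1$ and $\epsilon_{ij}=2$ for $i<j$. Thus $g^2$ is obtained from $C_a$ by substituting the $a$ quadrics $q_0,\dots,q_{a-1}$ for the $u$-variables and the quadrics $\epsilon_{ij}u_iu_j$ for the $y$-variables. Making this substitution in a weak cube root of $C_a$, we get a weak cube root $Z$ of $g^2$ of size $w(a)$. By Lemma \ref{lem:dictionary}(1), $\det Z$ is a nonzero constant times a positive power of $g$.

The entries of $Z$ are linear combinations of the quadrics $q_i$ and $u_iu_j$, and all of these lie in the ideal $(u_0,u_1,\dots,u_s)$. Hence we can write
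$$Z=u_0Z_0+u_1Z_1+\dots+u_sZ_s,$$
with each $Z_j$ a matrix of linear forms. Apply Theorem \ref{thm:linearize} with $k=2$ and $M=s+1$, and set $\lambda=0$. We obtain a matrix $B$ of linear forms, of size $2^{s+1}w(a)$, with
$$\det B=\pm(\det Z)^{2^s}=c\,(u_0^3-G)^r$$
for some $c\in\CC^*$ and $r\geq 1$. By Lemma \ref{lem:dictionary}(2), $G$ has a weak cube root of size $2^{s+1}w(a)$.
\end{proof}

\begin{corollary}\label{cor:universal}
For every $s\geq 1$, we have $w(s)\leq (648s)^s$.
\end{corollary}

\begin{proof}
The case $s=1$ is clear. For $t\geq 1$, set $\gamma(t)=12\,w(t+1)$. Then $\gamma(1)\leq 324$, and Proposition \ref{prop:recursion} becomes
$$\gamma(t_1+t_2)\leq 2^{t_1+t_2}\gamma(t_1)\gamma(t_2)\qquad(t_1,t_2\geq 1).$$
We claim that $\gamma(t)\leq 324^t\,2^{t\lceil\log_2t\rceil}$. This holds for $t=1$. For $t\geq 2$, take $t_1=\lfloor t/2\rfloor$ and $t_2=\lceil t/2\rceil$. Then $\lceil\log_2t_i\rceil\leq\lceil\log_2t\rceil-1$, so by induction
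$$\gamma(t)\leq 2^t\cdot 324^t\cdot 2^{t(\lceil\log_2t\rceil-1)},$$
as claimed. Since $2^{\lceil\log_2t\rceil}\leq 2t$, we get $w(t+1)\leq\gamma(t)\leq(648t)^t$.
\end{proof}

Note that the number of $y$-variables does not enter the bound. By substitution, $r(f)\leq(648s)^s$ for every nonzero cubic $f$ that is singular along a linear space of codimension $s$, in any number of variables.

\subsection{The lower bound}
The next proposition is a divisibility condition of the same kind as those obtained for Ulrich bundles in \cite{Kobs,CIbound}, and we make no claim of novelty for it. We include a short proof, since we need it for matrices whose cokernel may not be a sheaf on $X$.

\begin{proposition}\label{prop:lower}
Let $f$ be a smooth form of degree $d$ in $n\geq 2$ variables with a determinantal representation of multiplicity $r$, and let $p$ be a prime dividing $d$. Then $dr$ is divisible by $p^e$, where
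$$e=\left\lceil\frac{\lfloor n/2\rfloor-1}{p-1}\right\rceil.$$
\end{proposition}

\begin{proof}
Let $B$ be the representation and $m=dr$ its size. The group $\mu_p$ acts by scalar multiplication on the Milnor fiber $F=\{f=1\}\subset\CC^n$. Since $f$ has an isolated critical point, $F$ is $(n-2)$-connected \cite{Milnor}.

Set $h=\lfloor n/2\rfloor$, and let $\mu_p$ act by scalars on the unit sphere $S\subset\CC^h$. Then $S$ is a free $\mu_p$-CW complex of dimension $2h-1\leq n-1$. Extending over one orbit of cells at a time, we find an equivariant continuous map $\phi:S\to F$. The matrix $B(\phi(z))$ is invertible for every $z\in S$, and
$$B(\phi(\zeta z))=\zeta B(\phi(z))\qquad\text{for }\zeta\in\mu_p.$$
It therefore defines an isomorphism of equivariant vector bundles on $S$ between the trivial bundle of rank $m$ and $L^{\oplus m}$, where $L$ is the standard character of $\mu_p$.

The kernel of the map from the representation ring $\ZZ[L]/(L^p-1)$ to the equivariant $K$-theory of $S$ is generated by $(1-L)^h$ \cite[\S 2.7]{Atiyah}. Hence $(1-L)^h$ divides $m(1-L)$. Sending $L$ to a primitive $p$-th root of unity $\zeta$, we see that $(1-\zeta)^{h-1}$ divides $m$ in $\ZZ[\zeta]$. The element $1-\zeta$ generates the unique prime of $\ZZ[\zeta]$ over $p$, and its ramification index is $p-1$. So the exponent of $p$ in $m$ is at least $(h-1)/(p-1)$.
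\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Write $f=\sum_{i\leq j}a_{ij}x_ix_j$ with $a_{ij}$ linear. Substituting $x_i$ for $u_i$ and $a_{ij}$ for $y_{ij}$, we obtain a weak cube root of $f$ of size $w(n)$. By Lemma \ref{lem:dictionary}(1) and Corollary \ref{cor:universal},
$$r(f)\leq w(n)/3\leq(648n)^n.$$
If $f$ is smooth, then Proposition \ref{prop:lower} with $p=3$ gives $3\,r(f)\geq 3^{(n-3)/4}$.
\end{proof}

\section{Forms of higher degree}\label{sec-higher}

A form of degree $d$ is a cubic in forms of degree $d/3$, provided that we allow cube roots of the variables. We therefore pass to the ring $\CC[t_1,\dots,t_n]$ with $x_i=t_i^3$, and write $f(t^3)$ for $f(t_1^3,\dots,t_n^3)$.

To return to the original variables we use an Ulrich bundle on the third Veronese embedding. Its construction from a product of projective lines is due to Eisenbud and Schreyer \cite{ES} (see also \cite{Be18}).

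\begin{lemma}\label{lem:descent}
Let $f$ be a form of degree $d$ in $x_1,\dots,x_n$. If $f(t^3)$ has a weak $d$-th root of size $m$, then $f$ has a weak $d$-th root of size $3^{n-1}(n-1)!\,m$.
\end{lemma}

\begin{proof}
Let $Y=(\PP^1)^{n-1}$. Multiplication of binary linear forms gives a finite morphism of degree $(n-1)!$ from $Y$ to the projective space with coordinates $t_1,\dots,t_n$. Compose it with the map $x_i=t_i^3$. We get a finite flat morphism $\psi:Y\to\PP^{n-1}$ of degree $R=3^{n-1}(n-1)!$, with $\psi^*\cO(1)=\cO(3,\dots,3)$.

Let $L$ be the line bundle on $Y$ that has degree $3j-1$ on the $j$-th factor. For $1\leq j\leq n-1$, the bundle $L\otimes\psi^*\cO(-j)$ has degree $-1$ on the $j$-th factor, so all of its cohomology vanishes by the K\"unneth formula. A vector bundle $\mathcal E$ on $\PP^{n-1}$ with $H^*(\mathcal E(-j))=0$ for $1\leq j\leq n-1$ is trivial \cite[Proposition 2.1]{ESW}. Hence $\psi_*L\cong\cO^{R}$, and
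$$\Gamma=\bigoplus_{j\geq 0}H^0\big(Y,L\otimes\psi^*\cO(j)\big)$$
is a free $\CC[x]$-module of rank $R$ with a basis in degree zero.

Now $\Gamma$ is also a graded module over the subring $T\subset\CC[t]$ spanned by the forms of degree divisible by $3$, and $T$ contains $\CC[x]$. This gives a ring homomorphism
$$\rho:T\to\Mat_R(\CC[x])$$
that sends cubic forms in $t$ to matrices of linear forms in $x$, and sends $f(t^3)$ to $fI$. Let $B$ be the given root. Its entries are cubic forms in $t$, and $B^d-f(t^3)I$ is a nilpotent element of $\Mat_m(T)$. Applying $\rho$ to each entry of $B$, we obtain a weak $d$-th root of $f$ of size $Rm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Consider a monomial $x_{i_1}\cdots x_{i_d}$ of $f$, with $i_1\leq\dots\leq i_d$. Write it as the word
$$t_{i_1}t_{i_1}t_{i_1}\;t_{i_2}t_{i_2}t_{i_2}\;\cdots\;t_{i_d}t_{i_d}t_{i_d}$$
of length $3d$, and cut this word into three consecutive pieces $\alpha,\beta,\gamma$ of length $d$. Let $\alpha',\beta',\gamma'$ be the words obtained from them by deleting the last letter.

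The word $\alpha$ depends only on the first $k$ indices, and $\gamma$ only on the last $k$. The word $\beta'$ occupies positions $d+1,\dots,2d-1$, so it depends only on the indices $i_j$ with
$$\lceil(d+1)/3\rceil\leq j\leq\lceil(2d-1)/3\rceil.$$
This range is $[e+1,2e]$ if $d=3e$, and $[e+1,2e+1]$ if $d=3e+1$ or $d=3e+2$. In each case it has $k$ elements. There are $N$ non-decreasing sequences of $k$ indices. So, as the monomial varies, each of $\alpha$, $\gamma$, $\alpha'$, $\beta'$, $\gamma'$ takes at most $N$ values.

Let $v_1,\dots,v_s$ be the distinct monomials in $t$ that occur as some $\alpha$ or $\gamma$, so $s\leq 2N$. Then
$$f(t^3)=\sum_{1\leq i\leq j\leq s}a_{ij}v_iv_j,$$
where each $a_{ij}$ is a linear combination of the monomials $\beta$. All the $v_i$ and $a_{ij}$ are forms of degree $d$. By substitution and Corollary \ref{cor:universal}, $f(t^3)$ has a weak cube root $Z$ of size
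$$w(s)\leq(1296N)^{2N}.$$

The entries of $Z$ are linear combinations of the monomials $\alpha$, $\beta$ and $\gamma$. Let $p_1,\dots,p_M$ be the distinct monomials of degree $d-1$ that occur as some $\alpha'$, $\beta'$ or $\gamma'$, so $1\leq M\leq 3N$. Then $Z=\sum p_jZ_j$ with each $Z_j$ a matrix of linear forms in $t$. Theorem \ref{thm:linearize} gives a matrix $A$ of linear forms in $t$, of size $d^Mw(s)$, such that $\lambda^d$ is an eigenvalue of $Z$ for every eigenvalue $\lambda$ of $A$. Thus $\lambda^{3d}=f(t^3)$ for all these $\lambda$, and $A^3$ is a weak $d$-th root of $f(t^3)$.

By Lemma \ref{lem:descent}, $f$ has a weak $d$-th root of size $3^{n-1}(n-1)!\,d^Mw(s)$, and this size is divisible by $d$. Since $n\leq N$, Lemma \ref{lem:dictionary}(1) gives
$$r(f)\leq(3N)^N\,d^{3N}\,(1296N)^{2N}\leq(200\,dN)^{3N},$$
where the last step uses $3\cdot 1296^2<200^3$.
\end{proof}

For instance, $\log r(f)=O(n^2\log n)$ for all quartics, quintics and sextics. Proposition \ref{prop:lower} gives only a lower bound of order $n$ in these degrees.

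Finally, we return to the difference between $r(f)$ and the Ulrich complexity. A representation $B$ defines an Ulrich bundle on a smooth hypersurface $X$ exactly when $fB^{-1}$ has polynomial entries. The proof of Proposition \ref{prop:recursion} gives up this property twice: when it replaces $g$ by $g^2$, and when it applies Theorem \ref{thm:linearize} to matrices that need not commute. We do not know whether it can be recovered at a comparable cost.

\begin{question}\label{ques:final}
Is $\log r(f)=O(n)$ for forms of every fixed degree? Does every smooth complex cubic hypersurface in $\PP^{n-1}$ carry an Ulrich bundle of rank at most $\exp(n^{1+o(1)})$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Atiyah}
{\sc M.~F. Atiyah}, {\em $K$-theory}, W. A. Benjamin, New York, 1967.

\bibitem{BH}
{\sc J.~Backelin and J.~Herzog}, {\em On Ulrich-modules over hypersurface rings}, in Commutative algebra (Berkeley, CA, 1987), vol.~15 of Math. Sci. Res. Inst. Publ., Springer, New York, 1989, pp.~63--68.

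\bibitem{Be00}
{\sc A.~Beauville}, {\em Determinantal hypersurfaces}, Michigan Math. J., 48 (2000), pp.~39--64.

\bibitem{Be18}
{\sc A.~Beauville}, {\em An introduction to Ulrich bundles}, Eur. J. Math., 4 (2018), pp.~26--36.

\bibitem{BES}
{\sc M.~Bl\"aser, D.~Eisenbud, and F.-O. Schreyer}, {\em Ulrich complexity}, Differential Geom. Appl., 55 (2017), pp.~128--145.

\bibitem{BGS}
{\sc R.-O. Buchweitz, G.-M. Greuel, and F.-O. Schreyer}, {\em Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math., 88 (1987), pp.~165--182.

\bibitem{Childs}
{\sc L.~N. Childs}, {\em Linearizing of $n$-ic forms and generalized Clifford algebras}, Linear and Multilinear Algebra, 5 (1978), pp.~267--278.

\bibitem{Dickson}
{\sc L.~E. Dickson}, {\em Determination of all general homogeneous polynomials expressible as determinants with linear elements}, Trans. Amer. Math. Soc., 22 (1921), pp.~167--179.

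\bibitem{ES}
{\sc D.~Eisenbud and F.-O. Schreyer}, {\em Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc., 22 (2009), pp.~859--888.

\bibitem{ESW}
{\sc D.~Eisenbud and F.-O. Schreyer}, {\em Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc., 16 (2003), pp.~537--579.
\newblock With an appendix by J.~Weyman.

\bibitem{FK}
{\sc D.~Faenzi and Y.~Kim}, {\em Ulrich bundles on cubic fourfolds}, Comment. Math. Helv., 97 (2022), pp.~691--728.

\bibitem{HUB}
{\sc J.~Herzog, B.~Ulrich, and J.~Backelin}, {\em Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra, 71 (1991), pp.~187--202.

\bibitem{LRT}
{\sc A.~F. Lopez, D.~Raychaudhury, and Y.~Takahashi}, {\em A linear lower bound on the Ulrich complexity of hypersurfaces}.
\newblock arXiv:2607.03944.

\bibitem{Manivel}
{\sc L.~Manivel}, {\em Ulrich and aCM bundles from invariant theory}, Comm. Algebra, 47 (2019), pp.~706--718.

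\bibitem{Milnor}
{\sc J.~Milnor}, {\em Singular points of complex hypersurfaces}, vol.~61 of Annals of Mathematics Studies, Princeton University Press, 1968.

\bibitem{Kobs}
{\em A K-theory obstruction to ranks of Ulrich bundles}.
\newblock Preprint, arXiv:2612.10140.

\bibitem{CIbound}
{\em A lower bound on the Ulrich complexity of some complete intersections}.
\newblock Preprint, arXiv:2612.13195.

\end{thebibliography}

\end{document}
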